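\documentclass[journal,letterpaper]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\htp}{^{\sf H}}
\newcommand{\bb}[1]{\mathbf{#1}}
\newcommand{\Lam}{\boldsymbol\Lambda}
\newcommand{\NM}{^{\mathrm{NM}}}
\newcommand{\LSM}{^{\mathrm{LSM}}}

\begin{document}

\title{Large-Scale MIMO versus Network MIMO: An Exact Ordering for All Linear Precoders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper compares, without approximation, two ways of handling downlink interference in a cluster of $B$ base stations (BSs). In network multiple-input multiple-output (MIMO), the BSs have $M$ antennas each and transmit jointly. In large-scale (LS) MIMO, they have larger arrays and each data symbol is sent by one BS. Hosseini, Yu, and Adve ordered the two systems for equal-power zero-forcing (ZF), under Gamma, isotropy, and orthogonality approximations. We prove that LS-MIMO with $BM+1$ antennas per BS can imitate \emph{every} linear network MIMO precoder. For arbitrary path losses and any number of users under Rayleigh fading, each effective channel gain keeps its distribution, no BS spends more average power, and no user receives more average interference. The ratio of signal power to mean interference plus noise is therefore ordered in the first-order stochastic sense. For ZF precoders, $BM$ antennas suffice and are necessary, so the general count is within one antenna of optimal. We also show that the earlier ordering of the \emph{instantaneous} signal-to-interference-plus-noise ratio fails once the approximations are removed, at every user location of the networks in which it was tested. For that metric we give an exact ordering of the ZF ergodic rates, with $BM+1$ antennas at full load and an explicit larger number otherwise.
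\end{abstract}

\section{Introduction}
Interference between neighboring cells can be reduced by investing in backhaul or in antennas. Either investment allows a cluster of base stations (BSs) to control the interference among its own users. A network designer therefore needs to know how many antennas it takes to replace the backhaul.

A network multiple-input multiple-output (MIMO) system takes the first route. Its $B$ BSs, with $M$ antennas each, exchange data and channel state information (CSI) and act as one distributed array. A large-scale (LS) MIMO system takes the second. Each symbol leaves from a single BS, which uses a larger array and local CSI to limit the leakage toward the other users.

This paper shows that $BM+1$ antennas per BS are enough to replace linear joint transmission, whatever the precoder and the geometry, when power and interference are accounted for on average. Fewer than $BM$ are not enough.

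\subsection{Related Work}
The closest work is that of Hosseini, Yu, and Adve~\cite{HYA}. They give each LS-MIMO BS $BM$ antennas and use equal-power zero-forcing (ZF) in both systems. They conclude that the signal-to-interference-plus-noise ratio (SINR) of every user is stochastically larger under LS-MIMO \cite[Thms.~3 and~4]{HYA}. Their theorems are conditional on three approximations: sums of Gamma variables are treated as Gamma, distributed channels as isotropic, and ZF beams as orthogonal. Regularized ZF (RZF) is examined by simulation.

Other comparisons are asymptotic or numerical. Optimal linear precoding with and without data sharing is analyzed in the large-system limit in~\cite{ZH,SCD}, and network MIMO with ZF in~\cite{HTC}. A recent simulation study appears in~\cite{SSB}. To our knowledge, no exact ordering for general linear precoders in finite systems was known.

One obstacle is the law of the output SINR of a minimum mean-square error (MMSE) filter. It is known for co-located antennas~\cite{GSC}. For distributed antennas, the available results include outage bounds~\cite{SGC}, an exact analysis with one interferer~\cite{BSM1}, and approximations built from expected determinants~\cite{BSM2}. We bound this law without computing it.

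Three of our tools are borrowed. Stochastic orders were brought to this comparison in~\cite{HYA}. Pricing power and leakage, which turns a downlink problem into an MMSE problem, is the idea behind uplink--downlink duality~\cite{YL,MCBS}. User association is treated as a linear program in~\cite{CBL}.

\subsection{Main Contributions}
The results hold for finite systems and use no approximation.
\begin{itemize}
\item Theorem~\ref{thm:main} shows that LS-MIMO with $BM+1$ antennas imitates any linear network MIMO precoder. This covers RZF, MMSE, and channel-dependent power control and scheduling. If the precoder causes no intra-cluster interference, $BM$ antennas suffice. Proposition~\ref{prop:lower} shows that $BM-1$ do not.
\item Theorem~\ref{thm:base} proves the signal power ordering of~\cite{HYA} exactly, for the schemes used there.
\item Theorem~\ref{thm:rate} orders the ZF ergodic rates computed from the instantaneous SINR, for arbitrary geometry.
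\item Theorem~\ref{thm:fail} shows that the SINR ordering of~\cite{HYA} is false in the exact model.
\end{itemize}

In view of the last item, an exact general result has to differ from the statement in~\cite{HYA}. Theorem~\ref{thm:main} differs in three ways. The serving BS and the power are adapted to the geometry and may vary between slots. Power is measured on average rather than per slot. Interference enters through its mean.

The main new step is Lemma~\ref{lem:key}. It states that the MMSE SINR of a distributed array is dominated by that of a co-located array with one more antenna and randomly averaged path gains.

\subsection{Paper Organization}
Section~\ref{sec:ex} gives an example and Section~\ref{sec:model} the model. Section~\ref{sec:dist} contains two distributional lemmas. The orderings are stated in Section~\ref{sec:order} and their limits in Section~\ref{sec:limits}. Section~\ref{sec:conc} lists what remains open. The longer proofs are in the appendices.

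\subsection{Notation}
Vectors and matrices are bold, $(\cdot)\htp$ is the conjugate transpose, and $\preceq$ is the positive semidefinite order. We write $X\ge_{st}Y$ if $\PP(X\ge x)\ge\PP(Y\ge x)$ for all $x$, and $X\stackrel d=Y$ for equality in law. The symbol $X_m$ denotes a Gamma variable with shape $m$ and scale $1$. A Gaussian vector or matrix is \emph{standard} if its entries are independent $\CN(0,1)$. Euler's constant is $\kappa=0.5772\ldots$

\section{An Illustrative Example}\label{sec:ex}
Take $B=2$ and $M=1$. User 1 has path gains $(1,0)$ from the two BSs, and user 2 has gains $(1,1)$. Each user receives a ZF beam of unit power.

Under network MIMO, the beam of user 2 must avoid user 1, so it leaves from BS 2 alone. The beam of user 1 is orthogonal to an isotropic vector. The share $u$ of its power that leaves from BS 1 is thus uniform on $[0,1]$. The two signal powers have the laws of $uX_1$ and $X_1$. Under the LS-MIMO scheme of~\cite{HYA}, BS $k$ has two antennas and serves user $k$ at unit power. Both signal powers then have the law of $X_1$.

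Now consider a user of another cluster whose only interferer is BS 1. Its interference is $uX_1$ under network MIMO and $X_1$ under LS-MIMO. If it has equal gains from its own two BSs, its signal has the same law in both systems. This user has a strictly lower ergodic rate under LS-MIMO. By continuity, the same holds when the zero gains are made small and positive.

The loss can be removed. Let BS 1 transmit with a random power distributed as $u$. Both signal laws, and the interference at the outside user, then match those of network MIMO. Theorem~\ref{thm:main} shows that an adjustment of this kind always exists for the signal laws and the mean interference.

\section{System Model}\label{sec:model}
There are $C$ clusters. Each has $B$ BSs and serves $n$ single-antenna users. The path gain between user $k$ and BS $b$ is an arbitrary number $\beta_{kb}>0$. We put $N=BM$ and, when $n\le N$, $\zeta=N-n+1$. The assumptions are as follows.
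\begin{enumerate}
\item[$A1$:] The fading coefficients are independent $\CN(0,1)$. The data symbols are independent, with zero mean and unit variance. The noise has unit variance.
\item[$A2$:] The beams of a cluster depend only on the channels from its BSs to its own users and on auxiliary randomness that is independent across clusters.
\item[$A3$:] All mean transmitted and received powers are finite.
\end{enumerate}

\subsection{Received Signal Model in a Network MIMO System}
The channel from a cluster to its user $k$ is $\bb g_k\sim\CN(\bb 0,\bb D_k)$, where $\bb D_k=\mathrm{diag}(\beta_{k1}\bb I_M,\dots,\beta_{kB}\bb I_M)$. A \emph{precoder} is any family of random beams $\bb t_1,\dots,\bb t_n\in\CC^N$ satisfying $A2$ and $A3$. Let $\bb t_{kb}$ be the block of $\bb t_k$ at BS $b$. The effective gain of user $k$, the leakage of its beam to user $j\ne k$, and the power spent on it by BS $b$ are
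\begin{equation}\label{eq:three}
\alpha_k=\bb g_k\htp\bb t_k,\quad
\ell_{jk}=\EE|\bb g_j\htp\bb t_k|^2,\quad
p_{kb}=\EE\|\bb t_{kb}\|^2 .
\end{equation}
The precoder is \emph{leakage-free} if all $\ell_{jk}$ vanish.

\subsection{Received Signal Model in an LS-MIMO System}
Each BS has $L$ antennas. The channel from BS $b$ to user $k$ is $\sqrt{\beta_{kb}}\,\bb h_{kb}$, and $\bb H_b=[\bb h_{1b},\dots,\bb h_{nb}]$ is standard. In each slot, user $k$ is served by one BS $b_k$ of its cluster. The index $b_k$ may be random, but it is independent of the fading and can be fixed in advance. The beam $\bb t_k\in\CC^L$ depends only on $\bb H_{b_k}$ and on auxiliary randomness. Hence no symbol and no instantaneous CSI is shared between BSs. The quantities corresponding to \eqref{eq:three} are
\begin{gather*}
\alpha_k=\sqrt{\beta_{kb_k}}\,\bb h_{kb_k}\htp\bb t_k,\qquad
\ell_{jk}=\EE\big[\beta_{jb_k}|\bb h_{jb_k}\htp\bb t_k|^2\big],\\
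p_{kb}=\EE\big[\|\bb t_k\|^2\,1\{b_k=b\}\big].
\end{gather*}

\subsection{Performance Measures}
Let $I_k$ be the total power that user $k$ receives from all other beams in the network, and let $P_b=\sum_kp_{kb}$. In both systems, $A2$ gives
\begin{equation}\label{eq:meanI}
\EE I_k=\sum_{j\ne k}\ell_{kj}+\sum_{b\text{ outside}}\beta_{kb}P_b ,
\end{equation}
where the first sum is over the cluster of user $k$ and the second over the BSs of the other clusters. We use three SINRs:
\begin{gather*}
\gamma_k=\frac{|\alpha_k|^2}{1+I_k},\qquad
\bar\gamma_k=\frac{|\alpha_k|^2}{1+\EE I_k},\\
\hat\gamma_k=\frac{|\EE\alpha_k|^2}{1+\mathrm{Var}\,\alpha_k+\EE I_k}.
\end{gather*}
The first is the instantaneous SINR of~\cite{HYA}. The second keeps the fading of the signal and averages the interference. The third is deterministic, and $\log_2(1+\hat\gamma_k)$ is the usual achievable rate known as the hardening bound~\cite{MLYN,MCBS}.

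The \emph{ZF beam} of user $k$ is the normalized projection of its channel onto the orthogonal complement of the other $n-1$ channels of the cluster. The \emph{baseline setting} is that of~\cite{HYA}. In it, $n=BK$ with $K\le M$, $L=N$, and both systems use ZF beams with a common power $\rho$. Each user is served in LS-MIMO by the strongest BS of its cluster, and each BS serves $K$ users.

\section{Signal Power Distributions}\label{sec:dist}
The two lemmas below take the place of the Gamma and isotropy approximations.

\subsection{Zero-Forcing Beams}
In LS-MIMO, the ZF beam of BS $b$ gives user $k$ the signal power $\beta_{kb}X_{L-n+1}$. For network MIMO we have the following bound.

\begin{lem}\label{lem:zf}
Let $n\le N$ and let $\bb w_k$ be the network MIMO ZF beam of user $k$. There is a variable $X_\zeta$, independent of $\bb w_k$, such that
\[
|\bb g_k\htp\bb w_k|^2\le X_\zeta V_k,\qquad V_k=\sum_b\beta_{kb}\|\bb w_{kb}\|^2 .
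\]
\end{lem}
\begin{IEEEproof}
Condition on the other channels. Let the $\zeta$ columns of $\bb U$ be an orthonormal basis of their orthogonal complement. Put $\bb A=\bb U\htp\bb D_k\bb U$ and $\bb z=\bb A^{-1/2}\bb U\htp\bb g_k$, which is standard. Then $X_\zeta=\|\bb z\|^2$ is independent of $(\bb U,\bb z/\|\bb z\|)$, and this pair determines $\bb w_k$. The signal power is $\bb z\htp\bb A\bb z$, while
\[
V_k=\bb w_k\htp\bb D_k\bb w_k=\frac{\bb z\htp\bb A^2\bb z}{\bb z\htp\bb A\bb z}.
\]
The claim is the Cauchy--Schwarz inequality $(\bb z\htp\bb A\bb z)^2\le\|\bb z\|^2\,\bb z\htp\bb A^2\bb z$.
\end{IEEEproof}

\subsection{MMSE Beams}
\begin{lem}\label{lem:key}
Let $\bb x_j\sim\CN(\bb 0,\bb C_j)$, $1\le j\le m$, and $\bb z\sim\CN(\bb 0,\bb I_N)$ be independent vectors in $\CC^N$. Let $\Lam\succ0$, and put
\[
\bb A=\Lam+\sum_j\bb x_j\bb x_j\htp,\quad
s=\bb z\htp\bb A^{-1}\bb z,\quad
\bb e=\frac{\bb A^{-1/2}\bb z}{\sqrt s}.
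\]
Conditionally on the unit vector $\bb e$, we have $s'\ge_{st}s$, where
\begin{equation}\label{eq:sprime}
s'=\bb h_0\htp\Big((\bb e\htp\Lam\bb e)\,\bb I+\sum_j(\bb e\htp\bb C_j\bb e)\,\bb h_j\bb h_j\htp\Big)^{-1}\bb h_0
\end{equation}
and $\bb h_0,\dots,\bb h_m$ are independent standard vectors in $\CC^{N+1}$, independent of $\bb e$.
\end{lem}
\begin{IEEEproof}
See Appendix~\ref{app:key}.
\end{IEEEproof}

\section{Ordering Results and Performance Evaluation}\label{sec:order}

\subsection{Imitating an Arbitrary Linear Precoder}
\begin{thm}\label{thm:main}
Fix any $B$, $M$, $n$, any path gains, and any network MIMO precoder for a cluster. If $L=BM+1$, there is an LS-MIMO precoder such that, for all users $j\ne k$ and all BSs $b$ of the cluster,
\begin{equation}\label{eq:main}
\alpha_k\LSM\stackrel d=\alpha_k\NM,\quad
\ell_{jk}\LSM\le\ell_{jk}\NM,\quad
p_{kb}\LSM\le p_{kb}\NM .
\end{equation}
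If the network MIMO precoder is leakage-free, the same holds with $L=BM$.
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:main}.
\end{IEEEproof}

\subsection{SINR Stochastic Ordering}
By \eqref{eq:meanI} and \eqref{eq:main}, converting a cluster to LS-MIMO preserves the law of every $\alpha_k$ and increases no $\EE I_k$, inside or outside that cluster. This proves the following.

\begin{cor}\label{cor:order}
Convert any set of clusters as in Theorem~\ref{thm:main}. Then no BS spends more average power, and every user in the network satisfies
\[
\bar\gamma_k\LSM\ge_{st}\bar\gamma_k\NM,\qquad
\hat\gamma_k\LSM\ge\hat\gamma_k\NM .
\]
\end{cor}

Thus the coverage probability of $\bar\gamma_k$ is ordered at every threshold, and so is the mean of every nondecreasing utility of $\bar\gamma_k$. Under a total power budget, the serving BS need not vary in time.

\begin{cor}\label{cor:fixed}
For any network MIMO precoders in the $C$ clusters, LS-MIMO with $L=BM+1$ achieves $\hat\gamma_k\LSM\ge\hat\gamma_k\NM$ for all users, with no more total average power and with each user permanently attached to one BS.
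\end{cor}
\begin{IEEEproof}
Apply Theorem~\ref{thm:main} in every cluster and let $\nu_{kb}=\PP(b_k=b)$. For $\nu_{kb}>0$, consider the beam of user $k$ conditioned on $b_k=b$. Let $a_{kb}$ be its mean gain and $d_{kb}$ its mean power. Let $c_{ikb}$ be the mean power that it delivers to user $i$, where $i$ ranges over the whole network, including $k$.

Put $\theta_i=\hat\gamma_i\NM/(1+\hat\gamma_i\NM)$, and switch off the users with $\theta_i=0$. Minimize $\sum x_{kb}d_{kb}$ over $x\ge0$ subject to
\[
\sum_bx_{ib}|a_{ib}|^2\ge\theta_i\Big(1+\sum_{k,b}x_{kb}c_{ikb}\Big)\quad\text{for all }i .
\]
The point $x=\nu$ is feasible, by Corollary~\ref{cor:order} and $|\EE\alpha_i|^2\le\sum_b\nu_{ib}|a_{ib}|^2$. A basic optimal solution has at most as many positive entries as there are users. Every user needs at least one, so every user has exactly one. Use the corresponding beam, scaled by $\sqrt{x_{kb}}$. The $i$th constraint then states that $\hat\gamma_i\LSM\ge\hat\gamma_i\NM$.
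\end{IEEEproof}

The next result leaves both schemes of~\cite{HYA} unchanged.

\begin{thm}\label{thm:base}
In the baseline setting, $|\alpha_k\LSM|^2\ge_{st}|\alpha_k\NM|^2$ for every user. If $C=1$, then $\gamma_k\LSM\ge_{st}\gamma_k\NM$. If every interfering BS has $P_b\NM=K\rho$, then $\bar\gamma_k\LSM\ge_{st}\bar\gamma_k\NM$.
\end{thm}
\begin{IEEEproof}
Lemma~\ref{lem:zf} gives $|\alpha_k\NM|^2\le\rho X_\zeta\max_b\beta_{kb}$, and the right side has the law of $|\alpha_k\LSM|^2$. If $C=1$, then $I_k=0$. In the last case, \eqref{eq:meanI} takes the same value in both systems.
\end{IEEEproof}

\begin{rem}
Consider the square clusters of four BSs simulated in~\cite{HYA}. Suppose that the users of the interfering clusters are independent and uniform in their cells, and that $\EE I_k$ also averages over their positions. The symmetries of the square permute the four BSs transitively, so $P_b\NM=K\rho$ and Theorem~\ref{thm:base} applies.
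\end{rem}

\subsection{Performance Evaluation with Instantaneous Interference}
A receiver that tracks $I_k$ benefits from its fluctuations, because the rate is convex in $I_k$. The next theorem accounts for this benefit.

\begin{thm}\label{thm:rate}
Let $n\le N$, and let network MIMO use ZF beams with arbitrary deterministic powers $\rho_k$. Let $L=n-1+\zeta'$, where
\begin{equation}\label{eq:zeta}
\sum_{i=\zeta}^{\zeta'-1}\frac1i\ge\kappa .
\end{equation}
There is an explicit LS-MIMO scheme with ZF beams and the same powers $p_{kb}$ such that
\[
\EE\,U(\gamma_k\LSM)\ge\EE\,U(\gamma_k\NM)
\]
for every user and every nondecreasing $U\ge0$ for which $y\mapsto U(e^y)$ is convex. This includes the ergodic rate, $U(\gamma)=\log_2(1+\gamma)$. With $L=N$, the same scheme gives every user an ergodic rate at most $\kappa\log_2e<0.84$ bit below that of network MIMO.
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:rate}.
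\end{IEEEproof}

The sum in \eqref{eq:zeta} is at least $\ln(\zeta'/\zeta)$. Hence $\zeta'=\lceil e^\kappa\zeta\rceil$ is always admissible, and $L=BM+\lceil0.79\,\zeta\rceil$ suffices. At full load, $n=N$, this is $L=BM+1$.

\section{Limits of the Ordering}\label{sec:limits}
We first show that the antenna count of Theorem~\ref{thm:main} is optimal for leakage-free precoders, and within one of optimal in general.

\begin{prop}\label{prop:lower}
Let $n\le N$ and let all gains in a cluster equal $1$. There is a leakage-free network MIMO precoder for which \eqref{eq:main} is impossible whenever $L<BM$.
\end{prop}
\begin{IEEEproof}
Let $\bb t_1$ be $\zeta^{-1/2}$ times the projection of $\bb g_1$ onto the orthogonal complement of the other channels, and let the other beams be zero. The mean power is $1$ and $\EE\alpha_1=\sqrt\zeta$. A leakage-free LS-MIMO beam lies in a subspace of dimension $d=\max(L-n+1,0)$ that is independent of the channel of user 1. If its mean power is at most $1$, the Cauchy--Schwarz inequality gives $\EE|\alpha_1|\le\sqrt d<\sqrt\zeta$.
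\end{IEEEproof}

Section~\ref{sec:ex} showed that the baseline ordering of $\gamma_k$ can fail in an asymmetric geometry. The next theorem shows that no geometry restores it.

\begin{thm}\label{thm:fail}
In the baseline setting, suppose that
\begin{equation}\label{eq:cond}
(C-1)\big[B\min(K,\zeta+1)-\zeta-1\big]>(B-1)M .
\end{equation}
Then, for all path gains, all $\rho>0$, and every user,
\[
\lim_{x\to\infty}\frac{\PP(\gamma_k\NM\ge x)}{\PP(\gamma_k\LSM\ge x)}=\infty .
\]
In particular, $\gamma_k\LSM\ge_{st}\gamma_k\NM$ is false.
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:fail}.
\end{IEEEproof}

The simulations in~\cite{HYA} use $C=9$, $B=4$, $K=5$, and $M=5,6,7$. For these values, \eqref{eq:cond} reads $48>15$, $112>18$, and $80>21$.

\begin{rem}
The cause is the non-orthogonality of ZF beams. One nearly singular channel matrix aligns all the beams of a network MIMO cluster, and an outside user can then escape them together. In LS-MIMO this must happen separately at each BS. The effect lies in the far upper tail, so it is compatible with the numerical results of~\cite{HYA}. The theorems there are stated under approximations that exclude it.
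\end{rem}

\section{Concluding Remarks}\label{sec:conc}
Under independent Rayleigh fading, $BM+1$ antennas per BS reproduce the signal distributions of any linear joint transmission from $B$ arrays of $M$ antennas, at no cost in mean power or mean interference. For leakage-free precoders the exact requirement is $BM$. The baseline ordering of the instantaneous SINR does not survive in the exact model, but the ZF ergodic rates can still be ordered.

Two questions remain open. We have not decided whether $BM$ antennas suffice in Theorem~\ref{thm:main} for precoders with leakage. We also do not know the smallest array for which Theorem~\ref{thm:rate} holds.

\appendices

\section{Proof of Lemma~\ref{lem:key}}\label{app:key}
\begin{IEEEproof}
Given $\bb A$, the vector $\bb w=\bb A^{-1/2}\bb z=\sqrt s\,\bb e$ is $\CN(\bb 0,\bb A^{-1})$. Its unconditional density is therefore
\[
f(\bb w)=\pi^{-N}\,\EE\big[\det(\bb A)\,e^{-\bb w\htp\bb A\bb w}\big].
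\]
Fix $\bb e$, and write $\lambda=\bb e\htp\Lam\bb e$ and $v_j=\bb e\htp\bb C_j\bb e$. For $y>0$, weighting the law of $\bb x_j$ by $e^{-y|\bb e\htp\bb x_j|^2}$ gives $(1+yv_j)^{-1}$ times the law $\CN(\bb 0,\bb C_j(y))$, where
\[
\bb C_j(y)=\bb C_j-\frac{y}{1+yv_j}\,\bb C_j\bb e\bb e\htp\bb C_j .
\]
In polar coordinates, the density of $s$ given $\bb e$ is thus proportional to
\begin{equation}\label{eq:ray}
y^{N-1}\,\frac{e^{-\lambda y}}{\prod_j(1+yv_j)}\,\Delta(y).
\end{equation}
Here $\Delta(y)=\EE\det(\Lam+\sum_j\tilde{\bb x}_j\tilde{\bb x}_j\htp)>0$, with independent $\tilde{\bb x}_j\sim\CN(\bb 0,\bb C_j(y))$.

\emph{The function $\Delta$ is nonincreasing.} For a fixed $\bb Q\succ0$ and $\bb x\sim\CN(\bb 0,\bb C)$,
\[
\EE\det(\bb Q+\bb x\bb x\htp)=\det(\bb Q)\big(1+\mathrm{tr}(\bb Q^{-1}\bb C)\big),
\]
which is nondecreasing in $\bb C$. Each $\bb C_j(y)$ is nonincreasing in $y$ in the order $\preceq$. Changing one covariance at a time proves the claim.

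\emph{The co-located system.} Apply the same computation in dimension $N+1$, with $\lambda\bb I$ and $v_j\bb I$ in place of $\Lam$ and $\bb C_j$. By unitary invariance, the result does not depend on the direction, which we take to be the first coordinate vector. So $s'$ has a density proportional to
\begin{equation}\label{eq:ray2}
y^{N}\,\frac{e^{-\lambda y}}{\prod_j(1+yv_j)}\,\Delta_0(y),
\end{equation}
where $\Delta_0(y)=\EE\det(\lambda\bb I+\bb X\bb X\htp)$. The matrix $\bb X$ has independent centered Gaussian entries. Its first row $\bb r$ has variances $v_j/(1+yv_j)$. The remaining rows form a matrix $\bb Y$ whose law does not depend on $y$. By the Schur complement formula,
\[
\det(\lambda\bb I+\bb X\bb X\htp)=\det(\lambda\bb I+\bb Y\bb Y\htp)\,(\lambda+\bb r\bb R\bb r\htp),
\]
with $\bb R=\bb I-\bb Y\htp(\lambda\bb I+\bb Y\bb Y\htp)^{-1}\bb Y\succeq0$. Hence
\[
\Delta_0(y)=a_0+\sum_ja_j\frac{v_j}{1+yv_j}
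\]
for constants $a_0>0$ and $a_j\ge0$. It follows that $y\Delta_0(y)$ is increasing.

The ratio of \eqref{eq:ray2} to \eqref{eq:ray} is $y\Delta_0(y)/\Delta(y)$, which is increasing. An increasing likelihood ratio implies first-order stochastic dominance \cite[Thm.~1.C.1]{SS}.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}
\begin{IEEEproof}
The conditions \eqref{eq:main} for user $k$ involve only its own beam. We therefore fix $k$ and write $\alpha=\alpha_k\NM$.

\emph{Step 1: Reduction to a weighted cost.}
Call a law of $(b,\bb H,\bb t)$ \emph{admissible} if
\begin{itemize}
\item $\bb H=[\bb h_1,\dots,\bb h_n]\in\CC^{L\times n}$ is standard and independent of $b\in\{1,\dots,B\}$, and
\item $\sqrt{\beta_{kb}}\,\bb h_k\htp\bb t\stackrel d=\alpha$.
\end{itemize}
LS-MIMO can realize any admissible law. It draws $b_k$ from the law of $b$, and that BS draws its beam from the conditional law of $\bb t$ given $(b,\bb H)=(b_k,\bb H_{b_k})$.

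The \emph{cost vector} of such a law lists its $n-1$ leakages and its $B$ powers. Let $\mathcal K\subset[0,\infty)^{n-1+B}$ be the set of vectors that are coordinatewise at least some cost vector. We must show that the cost vector $\bb c$ of the network MIMO beam lies in $\mathcal K$.

The set $\mathcal K$ is convex, since mixtures of admissible laws are admissible. It is also closed. Indeed, along a sequence with bounded costs, $\EE\|\bb t\|^2$ is bounded, so the laws are tight and a subsequence converges weakly. Both admissibility conditions pass to the limit. Each cost is the mean of a nonnegative continuous function, so it is lower semicontinuous.

Suppose that $\bb c\notin\mathcal K$. Then some weight vector gives $\bb c$ a value strictly below its infimum over $\mathcal K$. The weights are nonnegative, because $\mathcal K$ is closed upward. Increasing them slightly does not lower the infimum, so we may take them positive.

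It therefore suffices to fix $q_j>0$ and $\lambda_b>0$, and to find an admissible law for which
\begin{equation}\label{eq:cost}
\sum_{j\ne k}q_j\ell_{jk}+\sum_b\lambda_bp_{kb}
\end{equation}
is no larger than in network MIMO. Put
\[
\Lam=\mathrm{diag}(\lambda_1\bb I_M,\dots,\lambda_B\bb I_M),\quad
\bb A=\Lam+\sum_{j\ne k}q_j\bb g_j\bb g_j\htp .
\]
The network MIMO value of \eqref{eq:cost} is $\EE[\bb t_k\htp\bb A\bb t_k]$.

\emph{Step 2: General precoders, $L=N+1$.}
Let $s=\bb g_k\htp\bb A^{-1}\bb g_k$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
\bb t_k\htp\bb A\bb t_k\ge|\alpha|^2/s .
\end{equation}
Apply Lemma~\ref{lem:key} to the vector $\bb D_k^{-1/2}\bb g_k$ and the matrix $\bb D_k^{-1/2}\bb A\bb D_k^{-1/2}$. Let $u_b$ be the squared norm of the $b$th block of $\bb e$, so that $\sum_bu_b=1$. With $\bb h_k$ in the role of $\bb h_0$, the matrix inverted in \eqref{eq:sprime} is $\sum_bu_b\bb A_b$, where
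\[
\bb A_b=\frac1{\beta_{kb}}\Big(\lambda_b\bb I+\sum_{j\ne k}q_j\beta_{jb}\bb h_j\bb h_j\htp\Big).
\]

Given $\bb e$, couple $s$ and $s'$ through their quantiles. Then draw $\bb H$ from its conditional law given $(\bb e,s')$. This places $\bb H$ on the same probability space as the network MIMO variables. It is standard, it is independent of $\bb e$, and $s\le s'$ almost surely.

Put $s_b=\bb h_k\htp\bb A_b^{-1}\bb h_k$. For any $\bb Q\succ0$, the minimum of $\bb v\htp\bb Q\bb v$ subject to $\bb h_k\htp\bb v=1$ is $1/(\bb h_k\htp\bb Q^{-1}\bb h_k)$. Therefore
\begin{equation}\label{eq:split}
\frac1s\ge\frac1{s'}=\min_{\bb h_k\htp\bb v=1}\sum_bu_b\,\bb v\htp\bb A_b\bb v\ge\sum_b\frac{u_b}{s_b}.
\end{equation}

Now draw the index $b$ with probabilities $u_1,\dots,u_B$, given all the variables so far. It is independent of $\bb H$, because $\bb e$ is. Define
\[
\bb t=\frac{\alpha}{\sqrt{\beta_{kb}}\,s_b}\,\bb A_b^{-1}\bb h_k .
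\]
The gain of this beam is exactly $\alpha$, so the law of $(b,\bb H,\bb t)$ is admissible. By \eqref{eq:split} and \eqref{eq:cs}, its value of \eqref{eq:cost} is
\begin{align*}
\EE\big[\beta_{kb}\,\bb t\htp\bb A_b\bb t\big]
&=\EE\Big[|\alpha|^2\sum_{b'}\frac{u_{b'}}{s_{b'}}\Big]\\
&\le\EE\frac{|\alpha|^2}s\le\EE[\bb t_k\htp\bb A\bb t_k].
\end{align*}

\emph{Step 3: Leakage-free precoders, $L=N$.}
If $n>N$, the beam is zero and there is nothing to prove. Otherwise, let $S$ be the ZF signal power of user $k$ for the channels $\Lam^{-1/2}\bb g_j$. The vector $\Lam^{1/2}\bb t_k$ is orthogonal to these channels for $j\ne k$. Hence $|\alpha|^2\le S\,\bb t_k\htp\Lam\bb t_k$.

Let $b$ maximize $\beta_{kb}/\lambda_b$. Lemma~\ref{lem:zf} gives $S\le X_\zeta\beta_{kb}/\lambda_b$. For a standard $\bb H\in\CC^{N\times n}$, let $\bb v$ be the projection of $\bb h_k$ onto the orthogonal complement of the other columns. Since $\|\bb v\|^2\stackrel d=X_\zeta$, we may couple $\bb H$ so that $\|\bb v\|^2=X_\zeta$.

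The beam $\bb t=\alpha\bb v/(\sqrt{\beta_{kb}}X_\zeta)$ has gain $\alpha$ and no leakage. Moreover,
\[
\lambda_b\|\bb t\|^2=\frac{\lambda_b|\alpha|^2}{\beta_{kb}X_\zeta}\le\frac{|\alpha|^2}S\le\bb t_k\htp\Lam\bb t_k .
\]
Taking means completes the proof.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:rate}}\label{app:rate}
\begin{IEEEproof}
\emph{The scheme.} Fix any $\zeta'\ge\zeta$. In each slot, each cluster draws a simulated copy $\bb W=[\bb w_1,\dots,\bb w_n]$ of its network MIMO ZF beams and a variable $\xi\stackrel d=X_1$. These are independent of each other and of the actual fading. With $V_k$ as in Lemma~\ref{lem:zf}, user $k$ is assigned to BS $b$ with probability $\beta_{kb}\|\bb w_{kb}\|^2/V_k$. That BS serves it with its own ZF beam at power $\xi\rho_kV_k/\beta_{kb}$.

Given $(\bb W,\xi)$, BS $b$ spends the mean power $\xi\rho_k\|\bb w_{kb}\|^2$ on user $k$. So the powers $p_{kb}$ equal those of network MIMO. Whichever BS is chosen, the signal power is $\xi\rho_kV_kX_{\zeta'}$, with independent factors.

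\emph{Interference.} Consider the interference that this cluster causes to an outside user $i$, and put
\[
J=\sum_{k,b}\rho_k\beta_{ib}\|\bb w_{kb}\|^2 .
\]
In network MIMO, given the beams, the interference is a Gaussian quadratic form. It equals $\sum_r\mu_rE_r$, with independent unit exponentials $E_r$ and weights $\mu_r\ge0$ that sum to $J$. In LS-MIMO, its conditional mean given $(\bb W,\xi)$ is $\xi J$. For convex $\phi$, two applications of Jensen's inequality give
\[
\EE\,\phi(\text{NM interference})\le\EE\,\phi(\xi J)\le\EE\,\phi(\text{LSM interference}).
\]
The clusters contribute independently. Replacing them one at a time gives $\EE\phi(I_k\NM)\le\EE\phi(I_k\LSM)$ for every user $k$. In both systems, $I_k$ is independent of the signal of user $k$. For $S>0$, the function $I\mapsto U(S/(1+I))$ is convex, since it is a nondecreasing convex function of $\ln S-\ln(1+I)$.

\emph{Signal.} We have $\xi\stackrel d=X_\zeta Z$, where $Z$ is an independent $\mathrm{Beta}(1,\zeta-1)$ variable, and $Z=1$ if $\zeta=1$. The LS-MIMO signal power thus has the law of $\rho_kV_kX_\zeta Y$, with $Y=ZX_{\zeta'}$ independent of the other factors. Since $\EE\ln X_m=-\kappa+\sum_{i<m}1/i$,
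\[
\delta:=\EE\ln Y=-\kappa+\sum_{i=\zeta}^{\zeta'-1}\frac1i .
\]
Apply Jensen's inequality in $\ln Y$, then the interference comparison, and then Lemma~\ref{lem:zf}. This gives
\[
\EE\,U(\gamma_k\LSM)\ge\EE\,U\Big(\frac{e^\delta\rho_kV_kX_\zeta}{1+I_k\NM}\Big)\ge\EE\,U(e^\delta\gamma_k\NM).
\]
Under \eqref{eq:zeta}, $\delta\ge0$. For $L=N$, we have $\delta=-\kappa$, and $\log_2(1+e^{-\kappa}\gamma)\ge\log_2(1+\gamma)-\kappa\log_2e$.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:fail}}\label{app:fail}
\begin{IEEEproof}
Absorb $\rho$ into the gains, and let $\beta=\max_b\beta_{kb}$ over the cluster of user $k$. Condition \eqref{eq:cond} forces $B\ge2$, so $N\ge n\ge2$. Below, $x$ is large, and $c$ denotes positive constants that do not depend on $x$ or $\epsilon$. We use repeatedly that a nondegenerate Gaussian density is bounded below on bounded sets.

\emph{Step 1: Upper bound for LS-MIMO.}
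Fix $a$ with $0\le a\le K-1$ and $a<\zeta$. Consider an interfering BS with fading matrix $\bb H$, and let $\bb W$ hold its $K$ ZF beams. Put $\boldsymbol\Omega=(\bb H\htp\bb H)^{-1}$. Then $\bb W\htp\bb W$ is a principal submatrix of $\boldsymbol\Omega$, rescaled to unit diagonal. Its largest eigenvalue is at least $1$, and its smallest is at least
\[
\mu=\big(\|\bb H\|^2\max_j\Omega_{jj}\big)^{-1}.
\]
Each $1/\Omega_{jj}$ has the law of $X_\zeta$, so $\Omega_{jj}$ has finite moments of all orders below $\zeta$. The norm $\|\bb H\|$ has moments of all orders. H\"older's inequality gives $\EE\mu^{-a}<\infty$.

For an independent standard $\bb h$ and $\tau>0$, it follows that
\begin{align*}
\EE e^{-\tau\|\bb W\htp\bb h\|^2}&=\EE\det(\bb I+\tau\bb W\htp\bb W)^{-1}\\
&\le\EE\big[\tau^{-1}(1+\tau\mu)^{-(K-1)}\big]\le c\,\tau^{-1-a}.
\end{align*}
The $(C-1)B$ interfering BSs are independent. Using $\PP(X_\zeta\ge z)\le c(1+z)^{\zeta-1}e^{-z}$ with $z=x(1+I_k)/\beta$, we obtain
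\begin{align}
\PP(\gamma_k\LSM\ge x)&\le c\,x^{\zeta-1}e^{-x/\beta}\,\EE e^{-xI_k/(2\beta)}\nonumber\\
&\le c\,x^{\zeta-1-(C-1)B(1+a)}e^{-x/\beta}.\label{eq:up}
\end{align}

\emph{Step 2: The network MIMO signal.}
Require the block of $\bb g_k$ at the strongest BS to have squared norm in $[x+2,x+3]$, and the rest of $\bb g_k$ to have norm at most $1$. This has probability at least $c\,x^{M-1}e^{-x/\beta}$.

Given $\bb g_k$, write the matrix $\bb G$ of the other $n-1$ channels in an orthonormal basis that starts with $\bb g_k/\|\bb g_k\|$. Require its first row to have norm at most $1/\|\bb g_k\|$. Require the remaining $(N-1)\times(n-1)$ block to have all singular values in $[1,2]$. These matrices lie in a fixed bounded set and have Lebesgue measure at least $c\,x^{-(n-1)}$.

On this event, $\|\bb G\htp\bb g_k\|\le1$ and $\bb G\htp\bb G\succeq\bb I$. The projection of $\bb g_k$ onto the span of $\bb G$ therefore has norm at most $1$, and
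\begin{equation}\label{eq:sig}
\PP(|\alpha_k\NM|^2\ge x+1)\ge c\,x^{M-n}e^{-x/\beta}.
\end{equation}

\emph{Step 3: The network MIMO interference.}
Write the channel matrix of an interfering cluster as $[\bb g_1,\bb G]$. Decompose $\bb g_1=\bb G\bb a+\bb y$, with $\bb y$ in the $\zeta$-dimensional orthogonal complement of $\bb G$. For $0<\epsilon\le1/2$, require that
\begin{itemize}
\item all singular values of $\bb G$ lie in $[1,2]$,
\item $1\le|a_j|\le2$ for $j=2,\dots,n$, and
\item $\|\bb y\|^2\le\epsilon$.
\end{itemize}
This has probability at least $c\,\epsilon^\zeta$.

Let $\bb v_2,\dots,\bb v_n$ be the columns of $\bb G(\bb G\htp\bb G)^{-1}$. They have norm at most $1$ and are orthogonal to $\bb y$. The ZF beam $\bb w_1$ is parallel to $\bb y$. For $j\ge2$, the beam $\bb w_j$ is parallel to $\bb v_j-\bar a_j\bb y/\|\bb y\|^2$, whose norm is at least $|a_j|/\|\bb y\|$. So the channel $\bb f$ from this cluster to user $k$ satisfies
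\[
|\bb f\htp\bb w_j|\le|\bb f\htp\bb w_1|+\|\bb f\|\,\|\bb y\|\quad\text{for all }j .
\]
With conditional probability at least $c\,\epsilon$, both $\|\bb f\|\le1$ and $|\bb f\htp\bb w_1|^2\le\epsilon$ hold. The interference from this cluster is then at most $4n\epsilon$. Taking $\epsilon=1/(4n(C-1)x)$ in each interfering cluster gives
\begin{equation}\label{eq:int}
\PP(I_k\NM\le1/x)\ge c\,x^{-(C-1)(\zeta+1)} .
\end{equation}

\emph{Step 4: Comparison.}
The events in \eqref{eq:sig} and \eqref{eq:int} are independent, and together they imply $\gamma_k\NM\ge x$. Divide their product by \eqref{eq:up}, and use $M-n-\zeta+1=-(B-1)M$. The ratio in the theorem is at least
\[
c\,x^{(C-1)[B(1+a)-\zeta-1]-(B-1)M}.
\]
We can take $1+a$ arbitrarily close to $\min(K,\zeta+1)$. By \eqref{eq:cond}, the exponent is then positive.
\end{IEEEproof}

\end{document}
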